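\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}

\title{The Unstable Bundles and Sharp Criteria for Multiparameter Bifurcation in Discrete Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the asymptotic linear part of a family of discrete dynamical systems forces homoclinic solutions to bifurcate. The complete invariant is the unstabilised fibre homotopy type of the unstable bundles at $\pm\infty$. It is strictly finer than the $J$-image of the index bundle, which was used by Skiba and Waterstraat. We also characterise the possible bifurcation sets, compute their least dimension, and give a necessary and sufficient condition for global bifurcation to be forced.
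\end{abstract}

\section{Introduction}
This paper is about families of non-autonomous difference equations
\begin{equation}\label{nonlin}
x_{n+1}=f_n(\lambda,x_n),\quad n\in\Z,
\end{equation}
in $\R^N$, where $\lambda$ ranges over a connected finite CW complex $\Lambda$ and $f_n(\lambda,0)=0$. A solution is \emph{homoclinic} if it lies in $c_0(\R^N)$, the space of sequences that vanish at $\pm\infty$, with the sup norm. We ask what can be said about bifurcation of such solutions from $0$ if the linearised equation
\begin{equation}\label{lin}
x_{n+1}=a_n(\lambda)x_n,\qquad a_n(\lambda)=(Df_n)(\lambda,0),
\end{equation}
is known only for large $|n|$.

Sufficient conditions have been obtained from $K$-theory. Pejsachowicz and Skiba treated $\Lambda=S^1$, locally in \cite{PS1} and globally in \cite{PS2}. For general $\Lambda$, Skiba and Waterstraat \cite{SW1} assumed that the $a_n$ have hyperbolic limits with stable bundles $E^s(\pm\infty)$, and that the operator defined by \eqref{lin} is invertible for one parameter value. They proved that there is a bifurcation point if
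\begin{equation}\label{J}
J(E^s(+\infty))\neq J(E^s(-\infty)),
\end{equation}
that is, if these bundles are not stably fibrewise homotopy equivalent. In \cite{SW2} they replaced the hyperbolic limits by exponential dichotomies. The underlying principle for Fredholm maps is due to Pejsachowicz \cite{P1}, and Stiefel--Whitney and Wu classes give lower bounds for the dimension of the bifurcation set \cite{FP,P2,W,SW1}. An index theorem in relative $K$-theory for differential equations has recently appeared in \cite{SSW}. All these criteria factor through the index bundle, so they do not change when trivial bundles are added.

We show that this stabilisation loses information, and we find the complete invariant. The homoclinic solutions are described by the zeros of a fibre preserving map $E^-\to E^+$ between the unstable bundles at $-\infty$ and $+\infty$, with no trivial summands added. Conversely, the zero set of every such map is realised by a system with the given asymptotics. This leads to three results.
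\begin{itemize}
\item Under the hypotheses of \cite{SW1} or \cite{SW2}, the asymptotics force bifurcation \emph{if and only if} the sphere bundles of $E^-$ and $E^+$ are not fibrewise homotopy equivalent. This can happen when the index bundle is $0$. More generally, we determine all possible bifurcation sets, also for non-zero Fredholm index and without any invertibility assumption.
\item A similar, but different, condition is necessary and sufficient for global bifurcation to be forced. In particular, \eqref{J} yields global branches for any number of parameters.
\item On a closed triangulable $k$-manifold, the least possible dimension of the bifurcation set is $k-\nu$, where $\nu$ is the dimension of the first skeleton over which the two sphere bundles are inequivalent.
\end{itemize}
The model for results of this type is Ize's paper \cite{Ize}. For an isolated singular point of the linearisation of an abstract equation, he characterised forced local and global bifurcation by means of the unstable $J$-homomorphism and its suspension. Global results for families of semilinear Fredholm maps were obtained by Bartsch \cite{Ba}. Our tools are classical: the Lyapunov--Perron method, the Pontryagin--Thom collapse and obstruction theory. The use of Dold's theorem follows \cite{P1,SW1}, and the use of Poincar\'e duality for dimension estimates goes back to Fitzpatrick and Pejsachowicz \cite{FP}.

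Section \ref{sec:main} contains the statements, and Section \ref{sec:red} the reduction and its converse. The three theorems are proved in Sections \ref{sec:loc}--\ref{sec:dim}. In Section \ref{sec:ex1} we give a family in $\R^3$ that has to bifurcate although its index bundle vanishes, and in Section \ref{sec:ex2} we show that the local and global criteria differ. The last section discusses invertible systems.

We write $|\cdot|$ for the Euclidean norm, $\Theta(V)=\Lambda\times V$, and $S(E)$ for the unit sphere bundle of a vector bundle $E$. The fibrewise one-point compactification of $E$ is $\widehat E\cong S(E\oplus\Theta(\R))$. Maps are always continuous, and fibre preserving maps cover the identity.

\section{The Main Theorems and some Corollaries}\label{sec:main}
For an integer $m\geq1$, let $X^+$, $X^-$ and $Y^-$ be the Banach spaces of null sequences in $\R^N$ indexed by $n\geq m$, $n\leq -m$ and $n<-m$, respectively. We impose the following conditions on the maps $f_n\colon\Lambda\times\R^N\to\R^N$.
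\begin{itemize}
\item[(H1)] $f_n(\lambda,0)=0$ for all $n$ and $\lambda$.
\item[(H2)] For some $r_0>0$, the derivatives $Df_n$ with respect to $x$ exist on $\Lambda\times\{|x|<r_0\}$ and form a uniformly bounded and uniformly equicontinuous family there.
\item[(H3)] For some $m$ and all $\lambda$, the operators
\[L^+_\lambda\colon X^+\to X^+,\qquad L^-_\lambda\colon X^-\to Y^-,\qquad (L^\pm_\lambda x)_n=x_{n+1}-a_n(\lambda)x_n,\]
are surjective.
\end{itemize}
We set
\[E^-_\lambda=\{x_{-m}\mid x\in\ker L^-_\lambda\},\qquad E^s_\lambda=\{x_m\mid x\in\ker L^+_\lambda\},\qquad E^+_\lambda=(E^s_\lambda)^\perp.\]
By Lemma \ref{bundles} below, these spaces form vector bundles if $m$ is large, and up to isomorphism $E^\pm$ do not depend on $m$. We call $E^\pm$ the \emph{unstable bundles}. We denote the dimension of $E^-$ by $p$ and that of $E^+$ by $q$. Throughout we assume $p\geq1$, since for $p=0$ all homoclinic solutions are trivial (see Proposition \ref{reduction}).

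\begin{defi}
Let $\cS\subset\Lambda\times c_0(\R^N)$ be the set of homoclinic solutions of \eqref{nonlin}, and let $\cC$ be its connected component containing the trivial branch $\Lambda\times\{0\}$. The \emph{bifurcation set} consists of all $\lambda$ such that $(\lambda,0)$ lies in the closure of $\cS\setminus(\Lambda\times\{0\})$. A parameter $\lambda_0$ is \emph{regular} if $p=q$ and \eqref{lin} has no non-trivial homoclinic solution for $\lambda=\lambda_0$.
\end{defi}

\begin{rem}\label{compare}\normalfont
Assumptions (A1)--(A3) of \cite{SW1} imply (H1)--(H3), and $E^\pm$ are then isomorphic to the unstable bundles $E^u(\pm\infty)$ of the limit matrices (Lemma \ref{bundles}). Assumptions (A4) and (A5) of \cite{SW1} say that there is a regular parameter. The index bundle computed there is
\[[E^s(+\infty)]-[E^s(-\infty)]=[E^-]-[E^+],\]
so \eqref{J} means $J(E^+)\neq J(E^-)$.

The setting of \cite{SW2} is covered as well. If \eqref{lin} has exponential dichotomies on the two half-lines, with projections $P^\pm_n$, then the Green's functions provide right inverses of $L^\pm_\lambda$, and $E^s=\im P^+_m$, $E^-=\ker P^-_{-m}$. A parameter for which there is a dichotomy on $\Z$ is regular.
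\end{rem}

We fix a system satisfying (H1)--(H3). Let $\cF$ be the class of all systems that satisfy (H1)--(H3) and whose linearisations equal $a_n$ for all but finitely many $n$. They all have the same unstable bundles. Our main theorem reads as follows.

\begin{theorem}\label{thm:loc}
Let $B\subset\Lambda$ be closed and $\lambda_0\in\Lambda$.
\begin{itemize}
\item[(i)] $B$ is the bifurcation set of some system in $\cF$ if and only if there is a fibre preserving map
\[\varphi\colon S(E^-)|_{\Lambda\setminus B}\to S(E^+)|_{\Lambda\setminus B}.\]
\item[(ii)] $B$ is the bifurcation set of some system in $\cF$ for which $\lambda_0$ is regular if and only if $\lambda_0\notin B$ and there is such a map for which $\varphi_{\lambda_0}$ is a homotopy equivalence.
\item[(iii)] Every system in $\cF$ that has a regular parameter has a bifurcation point if and only if $S(E^-)$ and $S(E^+)$ are not fibrewise homotopy equivalent.
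\end{itemize}
\end{theorem}

Part (iii) contains \cite[Thm.~2.2]{SW1} and its extension in \cite{SW2}. It also shows that no criterion in terms of the asymptotic linear part can detect more.

We now turn to global bifurcation. A fibre preserving map $\widehat E^-\to\widehat E^+$ will be called \emph{polar} if it sends $0$ to $0$ and $\infty$ to $\infty$ in each fibre. If $p=q$, its degree on the fibres is well defined up to sign.

\begin{theorem}\label{thm:glob}
Let $\lambda_0\in\Lambda$.
\begin{itemize}
\item[(i)] The branch $\cC$ is non-compact for every system in $\cF$ if and only if there is no polar map.
\item[(ii)] Let $p=q$. There is no polar map of degree $\pm1$ if and only if every system in $\cF$ for which $\lambda_0$ is regular satisfies the alternative
\begin{equation}\label{alt}
\cC\text{ is non-compact,}\quad\text{or}\quad(\lambda_0,x)\in\cC\text{ for some }x\neq0.
\end{equation}
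\end{itemize}
\end{theorem}

Either case of \eqref{alt} implies that there is a bifurcation point, as otherwise the trivial branch would be open and closed in $\cS$. Note that no properness is assumed, and that the $f_n$ need only be continuous away from $x=0$.

In the first corollary, $e$ denotes the Euler class with coefficients in $\Z_2$, or in $\Z$ if both bundles are oriented.

\begin{cor}\label{cor:classes}
Let \eqref{nonlin} satisfy \emph{(H1)--(H3)}.
\begin{itemize}
\item[(i)] If $e(E^+)$ is not a multiple of $e(E^-)$ in $H^*(\Lambda)$, then $\cC$ is non-compact.
\item[(ii)] If $\lambda_0$ is regular, and $J(E^+)\neq J(E^-)$ or $e(E^+)\neq\pm e(E^-)$, then \eqref{alt} holds.
\end{itemize}
\end{cor}

Under a condition on the limit equations, as used in \cite{PS2} for $\Lambda=S^1$, we obtain unbounded branches.

\begin{cor}\label{cor:unbounded}
In addition to \emph{(H1)--(H3)}, let $f_n\to f_{\pm\infty}$ uniformly on compact sets as $n\to\pm\infty$, and assume that none of the equations $x_{n+1}=f_{\pm\infty}(\lambda,x_n)$ has a non-trivial bounded solution on $\Z$. Then $\cC$ is compact or unbounded. In particular, $\cC$ is unbounded if $J(E^+)\neq J(E^-)$ and \eqref{nonlin} has no non-trivial homoclinic solution for some regular parameter.
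\end{cor}

Finally, let $p=q$ and assume that $S(E^-)$ and $S(E^+)$ are not fibrewise homotopy equivalent. We let $\nu\geq1$ be the least $i$ such that their restrictions to the $i$-skeleton $\Lambda^i$ are not fibrewise homotopy equivalent. By cellular approximation, $\nu$ does not depend on the CW structure.

\begin{theorem}\label{thm:dim}
In this situation, let $\Lambda$ be a closed topological manifold of dimension $k$.
\begin{itemize}
\item[(i)] If a system in $\cF$ has a regular parameter, then its bifurcation set has covering dimension at least $k-\nu$, and it is not contractible if $\nu<k$.
\item[(ii)] If $\Lambda$ is triangulable, then some system in $\cF$ with a regular parameter has a bifurcation set of dimension exactly $k-\nu$.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~2.7]{SW1}. Indeed, the total Stiefel--Whitney classes $w(E^s(\pm\infty))=w(E^\pm)^{-1}$ depend only on the fibre homotopy types of $S(E^\pm)$, and restriction to $\Lambda^i$ is injective on $H^i(\Lambda;\Z_2)$. Hence $w_i(E^s(+\infty))\neq w_i(E^s(-\infty))$ implies $\nu\leq i$.

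\section{Homoclinic Solutions and Maps between the Unstable Bundles}\label{sec:red}

\subsection{The unstable bundles}
We write $\delta_jy$ for the sequence that has the entry $y\in\R^N$ at $n=j$ and is $0$ elsewhere.

\begin{lemma}\label{bundles}
\begin{itemize}
\item[(i)] Assume \emph{(H1)--(H3)}. For all large $m$, the operators $L^\pm_\lambda$ are surjective, evaluation at $\pm m$ is injective on their kernels, and $E^s$, $E^\pm$ are subbundles of $\Theta(\R^N)$. The isomorphism classes of $E^\pm$ do not depend on $m$.
\item[(ii)] Assume \emph{(H1)} and \emph{(H2)}, and let $a_n(\lambda)$ converge uniformly to invertible hyperbolic matrices $a(\lambda,\pm\infty)$. Then \emph{(H3)} holds and $E^\pm\cong E^u(\pm\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Surjectivity persists when $m$ is increased: extend the right hand side by $0$, solve, and restrict. An element of $\ker L^+_\lambda$ is determined by $x_m$. If $V\subset\ker L^-_\lambda$ is a finite dimensional subspace, then the spaces $V_n=\{x\in V\mid x_n=0\}$ satisfy $V_{n-1}\subset V_n$ and $\bigcap_nV_n=0$. So $V_n=0$ for some $n$, and therefore $\dim\ker L^-_\lambda\leq N$.

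By (H2), $L^\pm$ are norm continuous families of surjective Fredholm operators, and so their kernels form vector bundles. We have just seen that for each $\lambda$ evaluation at some $n$ is injective on $\ker L^-_\lambda$. This property is open in $\lambda$ and passes to all smaller $n$, so by compactness one $n$ works for all $\lambda$. Restriction of sequences identifies the bundles $\ker L^-$ for different $m$, the inverse being forward iteration.

It remains to compare the bundles $E^+$. Let us indicate the dependence on $m$ by writing $E^s_\lambda(m)$. Since $E^s_\lambda(m)$ is the preimage of $E^s_\lambda(m+1)$ under $a_m(\lambda)$, this matrix induces an injection
\[\R^N/E^s_\lambda(m)\to\R^N/E^s_\lambda(m+1).\]
It is onto, because a solution of $L^+_\lambda x=\delta_my$ satisfies $y=x_{m+1}-a_m(\lambda)x_m$ and $x_{m+1}\in E^s_\lambda(m+1)$.

(ii) For the constant coefficients $a(\lambda,\pm\infty)$, the operators $L^\pm_\lambda$ are surjective, $E^s=E^s(+\infty)$ and $E^-=E^u(-\infty)$ (see \cite[Lemmas 3.4 and 3.5]{SW1}). Up to a shift of the index, these operators do not depend on $m$. As surjectivity is an open condition and $\Lambda$ is compact, the coefficients $(1-t)a_n(\lambda)+ta(\lambda,\pm\infty)$ satisfy (H3) over $\Lambda\times[0,1]$ for large $m$. By (i) we obtain bundles over $\Lambda\times[0,1]$, and their restrictions to $t=0$ and $t=1$ are isomorphic.
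\end{proof}

From now on $m$ is fixed as in (i), and $\Pi^\pm_\lambda$, $\Pi^s_\lambda$ are the orthogonal projections onto $E^\pm_\lambda$, $E^s_\lambda$.

\subsection{Finite dimensional reduction}
For $\rho>0$ and $M>m$ we consider the open set
\[\cO_M=\Big\{(\lambda,x)\in\Lambda\times c_0(\R^N)\ \Big|\ \sup_{|n|\geq M}|x_n|<\rho\Big\}.\]
These sets increase with $M$ and cover $\Lambda\times c_0(\R^N)$, so every compact set lies in one of them.

\begin{prop}\label{reduction}
There is $\rho>0$ such that for every $M>m$ there are fibre preserving maps $g\colon E^-\to E^+$ and $\psi\colon E^-\to\Lambda\times c_0(\R^N)$ which preserve the zero sections and have the following properties.
\begin{itemize}
\item[(i)] $\psi$ has a continuous left inverse $\Lambda\times c_0(\R^N)\to E^-$ that depends only on $(\lambda,x_{-M})$.
\item[(ii)] $\psi$ maps $g^{-1}(0)\cap\psi^{-1}(\cO_M)$ homeomorphically onto $\cS\cap\cO_M$.
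\item[(iii)] There is a bundle homomorphism $\ell\colon E^-\to E^+$ such that $g(v)=\ell v+o(|v|)$ uniformly in $\lambda$. If $\lambda_0$ is regular, then $\ell_{\lambda_0}$ is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
The proof has four steps.

\subsubsection*{Step 1: Truncation}
By Lemma \ref{bundles}, the operators
\begin{align*}
X^+&\to X^+\oplus E^s_\lambda,& x&\mapsto(L^+_\lambda x,\Pi^s_\lambda x_m),\\
X^-&\to Y^-\oplus E^-_\lambda,& x&\mapsto(L^-_\lambda x,\Pi^-_\lambda x_{-m})
\end{align*}
are isomorphisms. We write their inverses as $(y,v)\mapsto R^\pm_\lambda y+K^\pm_\lambda v$. The operators $R^\pm_\lambda$ and $K^\pm_\lambda$ depend continuously on $\lambda$, so their norms have a common bound $C$.

Choose $\rho\in(0,r_0)$ such that $\|Df_n(\lambda,x)-a_n(\lambda)\|\leq 1/(2C)$ for $|x|\leq\rho$ and all $n,\lambda$. Let $r$ be the nearest point retraction of $\R^N$ onto $\{|x|\leq\rho\}$, and set
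\[h_n(\lambda,x)=f_n(\lambda,r(x))-a_n(\lambda)r(x),\qquad\tilde f_n(\lambda,x)=a_n(\lambda)x+h_n(\lambda,x).\]
Then $\tilde f_n=f_n$ for $|x|\leq\rho$, and $h_n(\lambda,\cdot)$ has Lipschitz constant at most $1/(2C)$. By (H2), the $h_n$ are uniformly equicontinuous and $h_n(\lambda,x)=o(|x|)$ uniformly in $n$ and $\lambda$. Hence they define substitution operators $h^+_\lambda\colon X^+\to X^+$ and $h^-_\lambda\colon X^-\to Y^-$ which are jointly continuous in $(\lambda,x)$ and satisfy the same estimates.

\subsubsection*{Step 2: The two half-lines}
For $v\in E^-_\lambda$, the equation $x=K^-_\lambda v+R^-_\lambda h^-_\lambda(x)$ has a unique solution $\xi(v)\in X^-$ by the contraction principle, and $\xi$ is continuous on $E^-$. This equation says that
\[x_{n+1}=\tilde f_n(\lambda,x_n)\quad(n<-m),\qquad\Pi^-_\lambda x_{-m}=v.\]
Thus $\xi$ parametrises all solutions of the truncated system in $X^-$.

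In the same way, for $y\in\R^N$ the equation $z=R^+_\lambda(h^+_\lambda(z)+\delta_{M-1}y)$ has a unique solution $\zeta(\lambda,y)\in X^+$, which is continuous in $(\lambda,y)$. It is characterised by
\begin{equation}\label{zeta}
z_{n+1}=\tilde f_n(\lambda,z_n)+(\delta_{M-1}y)_n\quad(n\geq m),\qquad z_m\in E^+_\lambda.
\end{equation}
We claim that $\zeta(\lambda,y)_m=0$ if and only if the forward orbit of $\tilde f$ starting in $y$ at time $M$ tends to $0$, and that this orbit is then $(\zeta(\lambda,y)_n)_{n\geq M}$. Indeed, if $z_m=0$, then \eqref{zeta} gives $z_n=0$ for $m\leq n<M$ and $z_M=y$. Conversely, if the orbit tends to $0$, then its extension by $0$ to $m\leq n<M$ solves \eqref{zeta} in $X^+$, and so it equals $\zeta(\lambda,y)$.

\subsubsection*{Step 3: The maps $\psi$ and $g$}
For $v\in E^-_\lambda$ we define a sequence $x$ by
\[x_n=\xi(v)_n\quad(n\leq-M),\qquad x_{n+1}=f_n(\lambda,x_n)\quad(-M\leq n<M),\qquad x_n=\zeta(\lambda,x_M)_n\quad(n>M),\]
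and we set
\[\psi(v)=(\lambda,x),\qquad g(v)=\zeta(\lambda,x_M)_m\in E^+_\lambda.\]
Both maps are continuous and preserve the zero sections. We recover $v$ from $(\lambda,x_{-M})$ by iterating $\tilde f$ from time $-M$ to time $-m$ and applying $\Pi^-_\lambda$. This proves (i).

Consider the system that is given by $f_n$ for $-M\leq n<M$ and by $\tilde f_n$ otherwise. By Step 2, its set of homoclinic solutions is precisely $\psi(g^{-1}(0))$. In $\cO_M$ it has the same solutions as \eqref{nonlin}. Together with (i), this proves (ii).

\subsubsection*{Step 4: The linear part}
The fixed point equations give $\|\xi(v)\|\leq2C|v|$ and $\|\zeta(\lambda,y)\|\leq2C|y|$. Consequently
\[\xi(v)=K^-_\lambda v+o(|v|),\qquad\zeta(\lambda,y)=R^+_\lambda\delta_{M-1}y+o(|y|),\]
uniformly in $\lambda$. Hence $g(v)=\ell v+o(|v|)$, where $\ell$ is the map that Step 3 assigns to the linear system \eqref{lin}. That system is not changed by the truncation, and so $\ker\ell_\lambda$ is isomorphic to its space of homoclinic solutions. This proves (iii).
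\end{proof}

\subsection{Realisation of zero sets}
The next result is the converse of Proposition \ref{reduction}.

\begin{prop}\label{realisation}
Let $g\colon E^-\to E^+$ be a fibre preserving map that vanishes on the zero section. Then there is a system in $\cF$, of class $C^\infty$ in $x$, and a homeomorphism $g^{-1}(0)\to\cS$ over $\Lambda$ which takes the zero section to the trivial branch.

Assume in addition that there is a bundle isomorphism $A\colon E^-|_W\to E^+|_W$ over an open neighbourhood $W$ of $\lambda_0$ such that $\langle g(v),Av\rangle>0$ for all $v\in E^-|_W$ with $0<|v|<1$. Then the system can be chosen such that $\lambda_0$ is regular.
\end{prop}

\begin{proof}
We regard $g$ as a map into $\R^N$ and set $D=E^-\setminus g^{-1}(0)$. Given $(\mu,u)\in D$, let $w=g(\mu,u)$. There are non-negative functions $\alpha\in C(\Lambda)$ and $\beta\in C^\infty_c(\R^N\setminus\{0\})$ such that $\alpha(\mu)\beta(u)>0$ and
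\[\langle w,g(\lambda,v)\rangle>0\quad\text{for all }(\lambda,v)\in E^-\text{ with }\alpha(\lambda)\beta(v)>0.\]
Countably many of the sets $\{\alpha\beta>0\}$ cover $D$. With the corresponding triples $(\alpha_j,\beta_j,w_j)$, $j\geq1$, we put
\[G(\lambda,x)=\Pi^+_\lambda\sum_j\varepsilon_j\alpha_j(\lambda)\beta_j(x)w_j.\]
Here $\varepsilon_j>0$ is so small that the $j$-th term and its $x$-derivatives up to order $j$ are bounded by $2^{-j}$. Then all $x$-derivatives of $G$ exist and are jointly continuous, and they vanish at $x=0$. Moreover, $G=0$ on $g^{-1}(0)$ and $\langle G,g\rangle>0$ on $D$. So $G$ and $g$ have the same zeros in $E^-$.

Under the additional assumption we add to $G$ the term $\alpha_0(\lambda)\beta_0(x)A_\lambda\Pi^-_\lambda x$. Here $\alpha_0\geq0$ is supported in $W$, $\beta_0\geq0$ is smooth and supported in the open unit ball, and $\alpha_0(\lambda_0)=\beta_0(0)=1$. We still have $G=0$ on $g^{-1}(0)$ and $\langle G,g\rangle>0$ on $D$, and now $DG(\lambda_0,0)=A_{\lambda_0}\Pi^-_{\lambda_0}$.

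The system
\begin{equation}\label{model}
f'_n(\lambda,x)=\begin{cases}a_n(\lambda)x,&n<-m\text{ or }n\geq m,\\ G(\lambda,x),&n=0,\\ x,&\text{otherwise}\end{cases}
\end{equation}
belongs to $\cF$. Its solutions that tend to $0$ as $n\to-\infty$ are the forward continuations of $K^-_\lambda v$, $v\in E^-_\lambda$. They satisfy $x_{-m}=v$ and $x_m=G(\lambda,v)\in(E^s_\lambda)^\perp$. Such a solution is therefore homoclinic if and only if $G(\lambda,v)=0$, and then $x_n=0$ for $n>0$. This gives the required homeomorphism. Under the additional assumption, the same argument applied to the linearisation shows that $\lambda_0$ is regular.
\end{proof}

To verify the additional assumption we use a simple deformation.

\begin{lemma}\label{straighten}
Let $\cM$ be the space of all self-maps of a sphere that fix a given, possibly empty, set pointwise. Let $\lambda\mapsto H_\lambda\in\cM$ be a map on a neighbourhood of $\lambda_0$, and let $A\in\cM$ lie in the path component of $H_{\lambda_0}$. Then $H$ can be changed inside an arbitrarily small neighbourhood of $\lambda_0$ so that $H_\lambda=A$ for all $\lambda$ near $\lambda_0$.
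\end{lemma}

\begin{proof}
For $\lambda$ in a small open neighbourhood $W$ of $\lambda_0$, the points $H_\lambda(z)$ and $H_{\lambda_0}(z)$ are never antipodal. Moving along shortest geodesics, and then along a fixed path from $H_{\lambda_0}$ to $A$, we get a map $\Gamma\colon W\times[0,1]\to\cM$ with $\Gamma(\lambda,0)=H_\lambda$ and $\Gamma(\lambda,1)=A$. Replace $H_\lambda$ by $\Gamma(\lambda,\tau(\lambda))$, where $\tau\colon\Lambda\to[0,1]$ is supported in $W$ and equals $1$ near $\lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}
We need the following case of Dold's theorem \cite[Thm.~6.3]{Dold}: a fibre preserving map between sphere bundles over a connected finite CW complex is a fibrewise homotopy equivalence if it is a homotopy equivalence on one fibre. It shows that (iii) follows from (ii) with $B=\emptyset$. For the proof of (i) and (ii) we set $U=\Lambda\setminus B$.

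\subsubsection*{Step 1: From a system to $\varphi$}
Let $B$ be the bifurcation set of a system in $\cF$, and let $g$ be given by Proposition \ref{reduction}. For $\lambda\in U$, the point $0\in E^-_\lambda$ has a neighbourhood in $E^-$ in which $g$ vanishes only on the zero section. A partition of unity yields a map $\varepsilon\colon U\to(0,\infty)$ such that $g(v)\neq0$ for $v\in E^-_\lambda$ with $0<|v|\leq\varepsilon(\lambda)$. We define
\[\varphi(v)=\frac{g(\varepsilon(\lambda)v)}{|g(\varepsilon(\lambda)v)|},\qquad v\in S(E^-_\lambda),\ \lambda\in U.\]
If $\lambda_0$ is regular, then $\lambda_0\in U$ by Proposition \ref{reduction}(iii). Replacing $\varepsilon(\lambda_0)$ by $t\varepsilon(\lambda_0)$ and letting $t\to0$, we obtain a homotopy from $\varphi_{\lambda_0}$ to the homeomorphism $v\mapsto\ell_{\lambda_0}v/|\ell_{\lambda_0}v|$.

\subsubsection*{Step 2: From $\varphi$ to a system}
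Given $\varphi$, choose a map $b\colon\Lambda\to[0,1]$ with zero set $B$. Put
\[g(v)=b(\lambda)\,|v|\,\varphi(v/|v|)\qquad\text{for }0\neq v\in E^-_\lambda,\ \lambda\in U,\]
and $g=0$ elsewhere. Then $g$ is continuous, and $g^{-1}(0)$ is the union of the zero section and $E^-|_B$. As $B$ is closed and $p\geq1$, the system from Proposition \ref{realisation} has bifurcation set $B$.

If $\varphi_{\lambda_0}$ is a homotopy equivalence, then $p=q$ and $\varphi_{\lambda_0}$ is homotopic to a linear isometry. By Lemma \ref{straighten}, applied in orthogonal trivialisations, we may assume that $\varphi$ is the restriction of a bundle isometry $A$ near $\lambda_0$. There we have $g(v)=b(\lambda)Av$, so the second part of Proposition \ref{realisation} applies. \qed

\section{Proof of Theorem \ref{thm:glob} and its Corollaries}\label{sec:glob}

\subsubsection*{Step 1: From a compact branch to a polar map}
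Assume that $\cC$ is compact for some system in $\cF$. Choose $M$ with $\cC\subset\cO_M$, and let $g,\psi$ be as in Proposition \ref{reduction}. The set $Z=g^{-1}(0)\cap\psi^{-1}(\cO_M)$ is open in $g^{-1}(0)$ and hence locally compact. The component $Z_0$ of $Z$ that contains the zero section is homeomorphic to $\cC$.

A compact component of a locally compact Hausdorff space has a neighbourhood basis of compact open sets (the \v{S}ura-Bura theorem). Let $Z_1\subset Z$ be such a neighbourhood of $Z_0$. Since $g^{-1}(0)\setminus Z_1$ is closed, there is a bounded open set $\Omega\subset E^-$ with
\[\overline\Omega\cap g^{-1}(0)=Z_1\subset\Omega.\]
Take a map $\chi\colon E^-\to[0,1]$ that is positive exactly on $\Omega$, and define
\[H\colon\widehat E^-\to\widehat E^+,\qquad H(v)=\begin{cases}g(v)/\chi(v),&v\in\Omega,\\ \infty,&v\notin\Omega.\end{cases}\]
As $\Omega$ is bounded and $g$ has no zero on $\partial\Omega$, $H$ is continuous. It is clearly polar.

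Now suppose also that $\lambda_0$ is regular and that $\cC$ contains no non-trivial solution over $\lambda_0$. By Proposition \ref{reduction}(iii), $0$ is an isolated zero of $g_{\lambda_0}$. The other zeros of $g_{\lambda_0}$ thus form a closed set, which is disjoint from $Z_0$, and we choose $Z_1$ disjoint from it. Then $0$ is the only preimage of $0$ under $H_{\lambda_0}$, and the derivative of $H_{\lambda_0}$ there is a positive multiple of the isomorphism $\ell_{\lambda_0}$. Hence $H$ has degree $\pm1$.

\subsubsection*{Step 2: From a polar map to a compact branch}
Let $H$ be polar. Define $g\colon E^-\to E^+$ by
\[g(v)=\begin{cases}(1-|H(v)|)H(v),&|H(v)|<1,\\ 0,&1\leq|H(v)|\leq\infty.\end{cases}\]
The zero set of $g$ is the disjoint union of the closed sets $H^{-1}(0)$ and $\{v\in E^-\mid |H(v)|\geq1\}$. The first contains the zero section. It is compact, being closed in $\widehat E^-$ and disjoint from the section at infinity. Hence $\cC$ is compact for the system from Proposition \ref{realisation}. This completes the proof of (i).

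Now let $p=q$ and let $H$ have degree $\pm1$. We claim that $H$ can be chosen to be a bundle isometry near $\lambda_0$. If $p=1$, then $w_1(E^-)=w_1(E^+)$ by Dold's theorem, so the line bundles $E^\pm$ are isomorphic and we can replace $H$ by an isometry. If $p\geq2$, let $\cM$ be the space of self-maps of $S^p$ that fix $0$ and $\infty$. It is a fibre of the evaluation fibration $\operatorname{Map}(S^p,S^p)\to S^p\times S^p$, whose base is simply connected. So the path components of $\cM$ are classified by the degree, and the claim follows from Lemma \ref{straighten}.

For this $H$, the second part of Proposition \ref{realisation} applies, and $H^{-1}(0)\cap E^-_{\lambda_0}=\{0\}$. We obtain a system for which $\lambda_0$ is regular and \eqref{alt} fails. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor:classes}]
We use the standard argument for parametrised Borsuk--Ulam theorems. Let $H$ be polar, and let $\tau_\pm$ be the Thom classes in the cohomology of $\widehat E^\pm$ relative to the sections at infinity. By the Thom isomorphism, $H^*\tau_+=c\cup\tau_-$ for some $c\in H^{q-p}(\Lambda)$. Restriction to the zero section gives $e(E^+)=c\cup e(E^-)$. If $H$ has degree $\pm1$, then $c=\pm1$, and also $J(E^+)=J(E^-)$ by Dold's theorem. Both assertions now follow from Theorem \ref{thm:glob}.
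\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unbounded}]
Let $\cC$ be bounded. If $\cC$ is not contained in any $\cO_M$, there are $(\lambda_j,x^j)\in\cC$ and integers $n_j$ with $|n_j|\to\infty$ and $|x^j_{n_j}|\geq\rho$. Along a subsequence, the $n_j$ have the same sign, the $\lambda_j$ converge, and the sequences $(x^j_{n+n_j})_{n\in\Z}$ converge pointwise. The limit is a non-trivial bounded solution of a limit equation, contrary to our assumption. Thus $\cC\subset\cO_M$ for some $M$. As $\cC$ is closed, $g^{-1}(0)\cap\psi^{-1}(\cC)$ is closed in $E^-$, and it is bounded by Proposition \ref{reduction}(i). Hence its image $\cC$ is compact. The last assertion follows from Corollary \ref{cor:classes}(ii).
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}
Let $B$ be the bifurcation set of a system with a regular parameter, and let $U=\Lambda\setminus B$. We denote by $\tilde B$ and $\tilde U$ the preimages of these sets in the universal cover $\tilde\Lambda$. We will show that the \v{C}ech cohomology with compact supports satisfies
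\begin{equation}\label{cech}
\check H^j_c(\tilde B;\Z)\neq0\quad\text{for some }j\geq k-\nu.
\end{equation}
This implies (i). Indeed, $\tilde B$ is a separable metric covering space of $B$, so $\dim\tilde B=\dim B$, and the groups in \eqref{cech} vanish for $j>\dim\tilde B$. If $B$ is contractible, then $\tilde B$ is a disjoint union of copies of $B$, and the groups vanish for all $j\geq1$.

In Steps 1 and 2 we assume that \eqref{cech} is false.

\subsubsection*{Step 1: Vanishing of relative cohomology}
The manifold $\tilde\Lambda$ is orientable and $\tilde B$ is closed in it. Duality \cite[\S6.9]{Spanier} gives
\begin{equation}\label{vanish}
H_i(\tilde\Lambda,\tilde U;\Z)\cong\check H^{k-i}_c(\tilde B;\Z)=0,\qquad i\leq\nu.
\end{equation}
Since $\nu\geq1$, the set $\tilde U$ is path connected. Thus $U$ is path connected and $\pi_1(U)\to\pi_1(\Lambda)$ is onto.

The singular complex of $(\tilde\Lambda,\tilde U)$ consists of free $\Z[\pi_1(\Lambda)]$-modules, and it is exact in degrees $\leq\nu$ by \eqref{vanish}. So it has an equivariant chain contraction in these degrees, and therefore
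\begin{equation}\label{local}
H^i(\Lambda,U;\mathcal G)=0,\qquad i\leq\nu,
\end{equation}
for every local system $\mathcal G$ of abelian groups on $\Lambda$.

\subsubsection*{Step 2: Extension over the $\nu$-skeleton}
Let $\cH\to\Lambda$ be the fibre bundle whose fibre over $\lambda$ consists of all homotopy equivalences $S(E^-_\lambda)\to S(E^+_\lambda)$. As $U$ is path connected, the map $\varphi$ from Theorem \ref{thm:loc}(ii) is a section of $\cH$ over $U$.

The path components of the fibres of $\cH$ form a double cover of $\Lambda$, and $\varphi$ defines a section of this cover over $U$. That section extends to $\Lambda$, because $\pi_1(U)\to\pi_1(\Lambda)$ is onto. Hence $\varphi$ takes values in a subbundle $\cH_0\to\Lambda$ whose fibre is the monoid of self-maps of $S^{p-1}$ homotopic to the identity. This fibre is a path connected $H$-space. So it is simple, and its homotopy groups define local systems $\mathcal G_i$, $i\geq1$, of abelian groups on $\Lambda$.

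Let $c\colon(P,Q)\to(\Lambda,U)$ be a CW approximation. The section of $c^*\cH_0$ over $Q$ given by $\varphi$ extends over $Q\cup P^1$, as the fibre is path connected. For $i\geq2$, a section over $Q\cup P^{i-1}$ can be changed on the $(i-1)$-cells outside $Q$ and then extended over $Q\cup P^i$, provided that its obstruction class in
\[H^i(P,Q;c^*\mathcal G_{i-1})\cong H^i(\Lambda,U;\mathcal G_{i-1})\]
vanishes \cite[Ch.~VI]{Wh}. By \eqref{local}, we obtain a section over $P^\nu$.

By Whitehead's theorem, $c\colon P\to\Lambda$ has a homotopy inverse, which we may take to be cellular. Pulling back along it, we get a section of $\cH$ over $\Lambda^\nu$. By Dold's theorem this is a fibrewise homotopy equivalence, which contradicts the definition of $\nu$. Thus \eqref{cech} and (i) are proved.

\subsubsection*{Step 3: The bound is attained}
We triangulate $\Lambda$ and let $B$ be the subcomplex of the barycentric subdivision spanned by the barycentres of all simplices of dimension at least $\nu$. Then $\dim B=k-\nu$. Every point outside $B\cup\Lambda^{\nu-1}$ lies on a unique segment that joins $B$ to $\Lambda^{\nu-1}$ within a simplex of the subdivision. Hence $\Lambda\setminus B$ deformation retracts onto $\Lambda^{\nu-1}$. The bundles $S(E^\pm)$ are fibrewise homotopy equivalent over $\Lambda^{\nu-1}$, and so also over $\Lambda\setminus B$. Now (ii) follows from Theorem \ref{thm:loc}(ii). \qed

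\section{An Example for $\Lambda=S^2\times T^{k-2}$}\label{sec:ex1}
Let $N=3$ and $k\geq2$, and let $T^{k-2}$ be the torus. For $\lambda=(\omega,\theta)\in S^2\times T^{k-2}$, where $\omega\in\R^3$ is a unit vector, we set
\[a(\lambda,+\infty)=2I_3-\tfrac32\,\omega\omega^{T},\qquad a(\lambda,-\infty)=\operatorname{diag}\left(2,2,\tfrac12\right).\]
Both stable bundles are trivial line bundles, the one at $+\infty$ being spanned by $\omega$. So the index bundle is $0$ in $KO(\Lambda)$, and the criteria of \cite{SW1,SW2} give no information.

\begin{theorem}\label{thm:ex1}
Let \eqref{nonlin} satisfy \emph{(H1)} and \emph{(H2)}, and let $a_n(\lambda)\to a(\lambda,\pm\infty)$ uniformly as $n\to\pm\infty$. Then $\cC$ is non-compact, and the bifurcation set $B$ has dimension at least $k-2$. This bound is optimal.
\end{theorem}

\begin{proof}
By Lemma \ref{bundles}, $E^-$ is a trivial plane bundle and $E^+$ is the pullback of $TS^2$. Thus $e(E^-)=0$ and $e(E^+)\neq0$ in $H^2(\Lambda;\Z)$, and $\cC$ is non-compact by Corollary \ref{cor:classes}(i). Moreover $\nu=2$, since $E^+$ is trivial over the $1$-skeleton and $S(TS^2)$ has no section.

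For the estimate we may assume $B\neq\Lambda$. By Theorem \ref{thm:loc}(i), $S(E^+)$ has a section over $\Lambda\setminus B$. An oriented plane bundle with a nowhere vanishing section is trivial, so $E^+\cong E^-$ over $\Lambda\setminus B$. By Theorem \ref{thm:loc}(ii), $B$ is also the bifurcation set of a system with a regular parameter. Theorem \ref{thm:dim} now gives the bound and its optimality.
\end{proof}

The same proof works with $\Z_2$-coefficients for the family over $T^k$ in \cite[\S6]{SW1}, where $E^-$ is a trivial and $E^+$ a non-trivial line bundle. Consequently, \cite[Thm.~6.1]{SW1} holds without its smallness assumption (B2). In the counterexample of \cite[\S7]{SW1}, on the other hand, $S(E^+)$ has a section. So Theorem \ref{thm:loc}(i) explains why a regular parameter is needed there.

\section{An Example concerning Global Bifurcation}\label{sec:ex2}
The conditions in Theorems \ref{thm:loc} and \ref{thm:glob} are not equivalent. The following example shows this over $S^{11}$, where the whole group $\widetilde{KO}(S^{11})$ is trivial.

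\begin{theorem}
There are families $a(\lambda,\pm\infty)$ of hyperbolic matrices over $S^{11}$ such that every system with these uniform limits that satisfies \emph{(H1)} and \emph{(H2)} has a bifurcation point, while one of these systems has a regular parameter for which \eqref{alt} fails.
\end{theorem}

\begin{proof}
We use that $\pi_{10}(S^3)=\Z_{15}$, $\pi_{11}(S^3)=\Z_2$ and $\pi_{13}(S^3)=\Z_{12}\oplus\Z_2$ (see \cite{Toda}). Let $E$ be the three-dimensional bundle over $S^{11}$ whose clutching map $\sigma$ has order $5$ in $\pi_{10}(SO(3))\cong\pi_{10}(S^3)$. Embed $E$ in some $\Theta(\R^N)$, and let $a(\lambda,+\infty)$ be multiplication by $2$ on $E_\lambda$ and by $\frac12$ on $E_\lambda^\perp$. Let $a(\lambda,-\infty)$ be a constant invertible hyperbolic matrix with a three-dimensional unstable space. Then $E^+\cong E$ and $E^-\cong\Theta(\R^3)$.

A fibre preserving map $S(E^-)\to S(E^+)$ would give a section of $S(E)$. The structure group of $E$ would then reduce to $SO(2)$, which is impossible as $\pi_{10}(SO(2))=0$ and $E$ is non-trivial. The first assertion thus follows from Theorem \ref{thm:loc}(i).

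Let $\cM$ be the space of self-maps of $S^3$ that fix $0$ and $\infty$. It is a fibre of the fibration $\Omega^3S^3\to S^3$ given by evaluation at $0$, so there is an exact sequence
\[\pi_{11}(S^3)\to\pi_{10}(\cM,\mathrm{id})\to\pi_{13}(S^3).\]
The middle group therefore has no element of order $5$, and $\sigma\colon S^{10}\to SO(3)\subset\cM$ extends over the disc. Using the identity over one hemisphere of $S^{11}$ and this extension over the other, we obtain a polar map $S^{11}\times S^3\to\widehat E$ of degree $\pm1$. The second assertion follows from Theorem \ref{thm:glob}(ii).
\end{proof}

\section{Concluding remarks}
As in \cite{SW1,SW2}, the maps $f_n(\lambda,\cdot)$ are not required to be invertible, and the systems \eqref{model} make use of this at $n=0$. We end with two comments on the invertible case.
\begin{itemize}
\item Assume that the $a_n(\lambda)$ are invertible for $|n|\geq m$. We can then replace \eqref{model} by the system of diffeomorphisms of $\R^{2N}$ given by
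\[(x,y)\mapsto(G(\lambda,x)+y,\,x)\quad(n=0),\qquad(x,y)\mapsto(f'_n(\lambda,x),\,y/2)\quad(n\neq0).\]
Its homoclinic solutions have $y_n=0$ for $n\leq0$ and $y_n=2^{1-n}x_0$ for $n\geq1$, so they correspond exactly to those of \eqref{model}. The bundles $E^\pm$ are unchanged. Hence our criteria are the best possible ones in terms of $E^\pm$ for diffeomorphisms too.
\item If $N$ is kept fixed, invertibility gives further obstructions. When the time-reversed system satisfies (H1)--(H3), our theorems apply to it and yield criteria in terms of the stable bundles. We do not know a necessary and sufficient condition for systems of diffeomorphisms in a fixed dimension.
\end{itemize}

\end{document}
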